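\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\bh}{\mathcal{B}(\mathcal{H})}
\newcommand{\bk}{\mathcal{B}(\mathcal{K})}
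\newcommand{\sha}{S_{\mathcal{H}}(\mathcal{A})}
\newcommand{\cst}{C^*}
\DeclareMathOperator{\ran}{\mathscr{R}}

\begin{document}

\title{$C^\ast$-extreme direct sums and a triangular idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhat and Kumar [J. Funct. Anal. 282 (2022)] determined which direct sums of pure unital completely positive maps are $C^\ast$-extreme. Their proof depends on Larson's factorization theorem, whose negative half comes from the similarity theory of nests. We give a short proof of the full characterization which assumes no result about nest algebras. The main step is an explicit non-zero strictly triangular idempotent, built from two shifts on a lexicographically ordered set of words and verified by a two-line computation. The same argument proves Larson's theorem for atomic nests.
\end{abstract}

\maketitle

\section{Introduction}

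In $\cst$-convexity, which goes back to Loebl and Paulsen \cite{LoPa}, convex combinations are formed with operator coefficients. Farenick and Morenz \cite{FaMo} brought this notion to the set $\sha$ of unital completely positive (UCP) maps from a unital $\cst$-algebra $\A$ into $\bh$. For finite dimensional $\h$, they showed that a $\cst$-extreme point of $\sha$ is a direct sum of pure maps, and Farenick and Zhou \cite{FaZh} found which direct sums occur: summands that are compressions of the same irreducible representation have to be nested. Bhat and Kumar settled the question for direct sums of pure maps on any separable $\h$ (Theorem 3.7, \cite{BhKu}). They discovered that a second condition is then needed, namely that the completion of a nest formed from the multiplicity spaces be countable. The purpose of this article is to give an elementary proof of their theorem.

The proof in \cite{BhKu} converts $\cst$-extremity into a factorization property. It obtains the first condition from an analysis of $4\times4$ operator matrices, and the second from Larson's theorem that the algebra of a complete nest on a separable Hilbert space has factorization exactly when the nest is countable (Theorem 4.7, \cite{La}). The matrix analysis can be replaced by the general results on invariant subspaces in \cite{BhKu2}; see \cite{JiaJi} for recent progress in that direction. The deep step, however, is the failure of factorization for uncountable nests. Larson's proof of it rests on Andersen's theorem on approximate unitary equivalence of continuous nests \cite{An}. It can also be deduced from Davidson's similarity theorem (see Chapter 13, \cite{Da}).

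We replace this step by a formula. Section \ref{section:factorization} exhibits two triangular operators with all diagonal entries equal to $1$,
\[
A=I-2T-R\quad\text{and}\quad B=(I-R)^{-1}(I-6TR^*),
\]
such that $BA=I$ although $A$ is not surjective. Then $I-AB$ is a non-zero strictly triangular idempotent, and an algebra with factorization cannot contain one. No approximation of nests is involved, and no continuous nest appears.

Idempotents with zero diagonal in nest algebras were first obtained by Larson (proof of Theorem 3.7, \cite{La}; see the discussion in \cite{LoWe}), and their link with factorization is due to him. Davidson and Ji (Section 2, \cite{DaJi}) use the similarity theorem to see that the algebra of an uncountable nest has one-sided invertible elements which are not invertible. Their proof of Theorem 2.7 also contains the standard argument which excludes strictly triangular idempotents when the nest is countable. Our contribution is the explicit construction in Lemma \ref{lemma:idempotent}, of which we know no earlier appearance. The remaining steps are short forms of known arguments; we credit them where they occur and prove them in full.

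Section \ref{section:general} recalls the standard facts on dilations that we assume, and relates $\cst$-extremity to factorization. Section \ref{section:factorization} determines when the triangular operators over a countable partially ordered set have factorization. Both conditions of Bhat and Kumar are read off from this in Section \ref{section:direct sums}.

Throughout, Hilbert spaces are complex, subspaces are closed, operators are bounded, and representations are unital. The space $\h$ is separable, but dilation spaces need not be. We write $[E]$ for the closed span of a set $E$ of vectors, $\vee$ for the closed span of a family of subspaces, $P_E$ for the projection onto a subspace $E$, and $\ran(T)$ for the range of an operator $T$. A {\em nest} is a family of subspaces totally ordered by inclusion. Its {\em completion} is the smallest nest containing it, $\{0\}$ and the whole space, and closed under arbitrary intersections and closed spans. Results in \cite{BhKu, BhKu2, DaJi} are numbered as in the arXiv versions.

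\section{Generalities on $C^\ast$-extreme points}\label{section:general}

By Stinespring's theorem, each $\phi\in\sha$ has the form $\phi=V^*\rho(\cdot)V$, where $\rho$ is a representation of $\A$ on a Hilbert space $\h_\rho$ and $V:\h\to\h_\rho$ is an isometry with $[\rho(\A)V\h]=\h_\rho$. We refer to $(\rho,V,\h_\rho)$ as a {\em minimal Stinespring triple} for $\phi$. If $(\rho',V',\h_{\rho'})$ is another one, there is a unitary $U$ with $UV'=V$ and $U\rho'(\cdot)=\rho(\cdot)U$ (see Chapter 4, \cite{Pa}). The map $\phi$ is {\em pure} precisely when $\rho$ is irreducible (Corollary 1.4.3, \cite{Ar69}). Apart from these facts and Schur's lemma, we assume only Arveson's Radon--Nikodym theorem.

\begin{theorem}[Theorem 1.4.2, \cite{Ar69}]\label{theorem:RN}
Let $(\rho,V,\h_\rho)$ be a minimal Stinespring triple for $\phi\in\sha$. If both $\psi$ and $\phi-\psi$ are completely positive, then $\psi=V^*D\rho(\cdot)V$ for some positive contraction $D$ in the commutant $\rho(\A)'$.
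\end{theorem}

\begin{definition}[\cite{FaMo}]
A {\em proper $\cst$-convex combination} is a sum $\sum_{j=1}^nT_j^*\phi_j(\cdot)T_j$ with $\phi_j\in\sha$ and invertible $T_j\in\bh$ satisfying $\sum_jT_j^*T_j=I$. A map $\phi\in\sha$ is {\em $\cst$-extreme} if, in every such expression for $\phi$, all the $\phi_j$ are unitarily equivalent to $\phi$.
\end{definition}

The next lemma is the part that we need of the criterion of Farenick and Zhou (Theorem 3.1, \cite{FaZh}; see also Corollaries 2.6 and 2.10, \cite{BhKu}). The proof is theirs, shortened by keeping to invertible operators.

\begin{lemma}\label{lemma:criterion}
Let $(\rho,V,\h_\rho)$ be a minimal Stinespring triple for $\phi\in\sha$. For positive $D\in\rho(\A)'$, consider the condition
\begin{equation}\label{eq:factor}
D=S^*S\quad\text{for some invertible }S\in\rho(\A)'\text{ with }S(V\h)=V\h.
\end{equation}
\begin{enumerate}
\item If $\phi$ is $\cst$-extreme, then \eqref{eq:factor} holds whenever $D$ is invertible.
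\item If \eqref{eq:factor} holds whenever $V^*DV$ is invertible, then $\phi$ is $\cst$-extreme.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) After scaling, assume that $\|D\|<1$. For $D_1=D$ and $D_2=I-D$, put
\[
T_j=(V^*D_jV)^{1/2},\qquad \phi_j=T_j^{-1}V^*D_j\rho(\cdot)VT_j^{-1}.
\]
Then $\phi=T_1\phi_1(\cdot)T_1+T_2\phi_2(\cdot)T_2$ is a proper $\cst$-convex combination, so $\phi$ is unitarily equivalent to $\phi_1$. Hence $\phi=X^*\rho(\cdot)X$, where $X=D^{1/2}VZ$ for an invertible $Z\in\bh$. This dilation is minimal, since $[\rho(\A)X\h]=D^{1/2}\h_\rho=\h_\rho$. So there is a unitary $U\in\rho(\A)'$ with $UX=V$. The operator $S=UD^{1/2}$ satisfies $S^*S=D$ and $SVZ=V$, which gives \eqref{eq:factor}.

(2) Let $\phi=\sum_jT_j^*\phi_j(\cdot)T_j$ be a proper $\cst$-convex combination, and fix $j$. Theorem \ref{theorem:RN} gives a positive $D\in\rho(\A)'$ with $T_j^*\phi_j(\cdot)T_j=V^*D\rho(\cdot)V$. As $V^*DV=T_j^*T_j$ is invertible, we may take $S$ as in \eqref{eq:factor}. Then $SV=VZ$ for an invertible $Z\in\bh$, and
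\[
T_j^*\phi_j(\cdot)T_j=(SV)^*\rho(\cdot)SV=Z^*\phi(\cdot)Z.
\]
Thus $\phi_j=U^*\phi(\cdot)U$ with $U=ZT_j^{-1}$ invertible. Evaluating at $1$ shows that $U$ is unitary.
\end{proof}

\section{Factorization of triangular operators}\label{section:factorization}

Let $\Lambda$ be a countable partially ordered set, and let $\K=\oplus_{i\in\Lambda}\K_i$, where the $\K_i$ are non-zero separable Hilbert spaces. For $F\subseteq\Lambda$ write $\K_F=\oplus_{i\in F}\K_i$. The sets $\Lambda_{\geq i}$, $\Lambda_{>i}$, $\Lambda_{<i}$ have their obvious meaning, and $\K_{\geq i}$, $\K_{>i}$ denote the subspaces corresponding to the first two. A set $F\subseteq\Lambda$ is a {\em final segment} if $\Lambda_{\geq i}\subseteq F$ for all $i\in F$. The complements of the final segments are the {\em initial segments}. Define the {\em triangular} and the {\em strictly triangular} operators by
\begin{equation}\label{eq:M}
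\begin{split}
\M&=\{T\in\bk;\ T\K_{\geq i}\subseteq\K_{\geq i}\text{ for all }i\in\Lambda\},\\
\M_0&=\{T\in\bk;\ T\K_{i}\subseteq\K_{>i}\text{ for all }i\in\Lambda\}.
\end{split}
\end{equation}
An operator in $\M$ leaves $\K_{>i}=\vee_{j>i}\K_{\geq j}$ invariant, and an operator in $\M_0$ maps $\K_{\geq i}$ into $\K_{>i}$. Hence $\M_0$ is a norm closed two-sided ideal in the unital algebra $\M$. We say that $\M$ has {\em factorization} if each positive invertible $D\in\bk$ equals $S^*S$ for an invertible $S$ with $S,S^{-1}\in\M$. Note that $S,S^{-1}\in\M$ means $S\K_{\geq i}=\K_{\geq i}$ for all $i$.

We begin with the main construction. Let $W$ be the set of non-empty finite sequences of positive integers, which we call {\em words}. Order $W$ as in a dictionary: a word is smaller than its proper extensions, and otherwise two words are compared at the first place where they differ. This is a total order.

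\begin{lemma}\label{lemma:idempotent}
Let $\Lambda=W$ and $\K=\ell^2(W)$, with $\K_w=\C e_w$ for the standard basis $\{e_w\}$. Then $\M_0$ contains a non-zero idempotent.
\end{lemma}
\begin{proof}
Write $(u,n)$ for the word obtained by appending $n$ to a possibly empty sequence $u$, and put $e_\emptyset=0$. Define
\[
Te_{(u,n)}=e_{(u,n+1)},\qquad Re_w=\sum_{n\geq1}2^{-n}e_{(w,n)}\quad(w\in W).
\]
Then $T$ is an isometry. The vectors $Re_w$ are mutually orthogonal, each of squared norm $1/3$, so $R$ is bounded and $R^*e_{(u,n)}=2^{-n}e_u$. Therefore
\begin{equation}\label{eq:relations}
R^*R=\tfrac13I\quad\text{and}\quad R^*(I-2T)=0.
\end{equation}

Clearly $T,R\in\M_0$. Also $TR^*\in\M_0$, because it annihilates each $e_{(n)}$ and sends $e_{(u,m,n)}$ to $2^{-n}e_{(u,m+1)}$, where $(u,m+1)>(u,m,n)$. Since $\|R\|<1$, the Neumann series gives $(I-R)^{-1}\in I+\M_0$. So both of the operators
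\[
A=I-2T-R,\qquad B=(I-R)^{-1}(I-6TR^*)
\]
belong to $I+\M_0$. By \eqref{eq:relations} we have $R^*A=-\frac13I$, whence
\[
(I-6TR^*)A=A+2T=I-R,\quad\text{that is,}\quad BA=I.
\]
It follows that $E=I-AB$ is an idempotent in $\M_0$. Finally, the vector $y=\sum_{n\geq1}2^{-n}e_{(n)}$ satisfies $T^*y=\frac12y$ and $R^*y=0$. Thus $A^*y=0$ and $E^*y=y$, so $E\neq0$.
\end{proof}

To transfer this idempotent to other ordered sets we use a classical fact about linear orders (see \cite{Ro} for background).

\begin{lemma}\label{lemma:order}
If a countable totally ordered set $\Lambda$ has uncountably many final segments, then every countable totally ordered set admits a strictly increasing map into $\Lambda$.
\end{lemma}
\begin{proof}
Call a countable totally ordered set {\em large} if it has uncountably many final segments. We claim that any large $\Lambda$ has a point $i$ for which both $\Lambda_{<i}$ and $\Lambda_{>i}$ are large. Suppose not, and let $F_0$ be the set of those $i$ for which $\Lambda_{>i}$ is not large. Then $\Lambda_{<i}$ is not large for $i\notin F_0$. Let $F\neq F_0$ be a final segment of $\Lambda$. If $F$ omits some $i\in F_0$, it is a final segment of $\Lambda_{>i}$. Otherwise $F$ contains some $i\notin F_0$, and it is the union of $\Lambda_{\geq i}$ and a final segment of $\Lambda_{<i}$. Each $i$ accounts for only countably many $F$, so $\Lambda$ is not large. This contradiction proves the claim.

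Now enumerate the set to be embedded, and choose the images of its elements one at a time, so that all the open intervals into which the chosen points cut $\Lambda$ are large. At each step the order prescribes the interval in which the next image must lie, and the claim applied to that interval provides a suitable point.
\end{proof}

We can now decide when $\M$ has factorization. For totally ordered $\Lambda$, the following is Larson's theorem for atomic nests. In the proof, Step 1 uses the test operator of Lemma 3.7 in \cite{BhKu2}, Step 2 uses Larson's idempotent obstruction, and Step 3 is the usual Gram--Schmidt argument, based on the fact that a countable complete nest is atomic.

\begin{proposition}\label{proposition:factorization}
The algebra $\M$ in \eqref{eq:M} has factorization if and only if $\Lambda$ is totally ordered and has only countably many final segments.
\end{proposition}
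\begin{proof}
{\em Step 1: factorization forces $\Lambda$ to be totally ordered.} Suppose that $m,n\in\Lambda$ are incomparable. Choose unit vectors $e\in\K_m$ and $f\in\K_n$; both are orthogonal to $\mathcal C=\K_{\geq m}\cap\K_{\geq n}$. Let $D$ be the positive invertible operator which is the identity on $\{e,f\}^\perp$ and satisfies $De=e+\frac12f$, $Df=f+\frac12e$. Write $D=S^*S$ with $S,S^{-1}\in\M$. We have $S\mathcal C=\mathcal C$, and $\langle Se,Sc\rangle=\langle De,c\rangle=0$ for $c\in\mathcal C$. Hence $Se$ lies in $\K_{\geq m}\ominus\mathcal C$, which is orthogonal to $\K_{\geq n}$. As $Sf\in\K_{\geq n}$, we reach the contradiction
\[
0=\langle Se,Sf\rangle=\langle De,f\rangle=\tfrac12.
\]

{\em Step 2: factorization fails if $\Lambda$ is totally ordered and has uncountably many final segments.} By Lemma \ref{lemma:order} there is a strictly increasing map $\iota:W\to\Lambda$. Identify $\ell^2(W)$ with a subspace of $\K$ by choosing a unit vector $e_w\in\K_{\iota(w)}$ for each $w$. The idempotent of Lemma \ref{lemma:idempotent}, extended by zero on $\ell^2(W)^\perp$, is a non-zero idempotent $E\in\M_0$. The operator
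\[
D=E^*E+(I-E)^*(I-E)
\]
satisfies $D\geq\frac12I$ and $DE=E^*E$. Suppose that $D=S^*S$ with $S,S^{-1}\in\M$. Then
\[
(ES^{-1})^*(ES^{-1})=(S^{-1})^*DES^{-1}=SES^{-1}\in\M_0.
\]
For $x\in\K_i$ we have $SES^{-1}x\in\K_{>i}$, so $\|ES^{-1}x\|^2=\langle x,SES^{-1}x\rangle=0$. Since $i$ is arbitrary, $E=0$, a contradiction.

{\em Step 3: factorization holds if $\Lambda$ is totally ordered and has only countably many final segments.} Let $D$ be positive and invertible. Put $\NN_F=D^{1/2}\K_F$ for each final segment $F$, and $\QQ_i=\NN_{\geq i}\ominus\NN_{>i}$. The subspaces $\QQ_i$ are mutually orthogonal. Also $\dim\QQ_i=\dim\K_i$, as $D^{1/2}$ induces an isomorphism of $\K_{\geq i}/\K_{>i}$ onto $\NN_{\geq i}/\NN_{>i}$.

We claim that the $\QQ_i$ span $\K$. If not, let $x$ be a unit vector orthogonal to all of them, and put
\[
t_i=\|P_{\NN_{\geq i}}x\|^2=\|P_{\NN_{>i}}x\|^2.
\]
For $0<c<1$, the set $F=\{i;\ t_i\leq c\}$ is a final segment. Since $D^{1/2}$ is invertible, $\NN_F=\vee_{i\in F}\NN_{\geq i}=\cap_{i\notin F}\NN_{>i}$. Consequently, with $\sup\emptyset=0$ and $\inf\emptyset=1$,
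\[
c\geq\sup_{i\in F}t_i=\|P_{\NN_F}x\|^2=\inf_{i\notin F}t_i\geq c.
\]
So distinct values of $c$ give distinct final segments. This contradicts countability and proves the claim.

Now $\NN_{\geq i}$ contains $\QQ_j$ for $j\geq i$ and is orthogonal to $\QQ_j$ for $j<i$. Hence $\NN_{\geq i}=\oplus_{j\geq i}\QQ_j$. Choose a unitary $U$ on $\K$ with $U\QQ_i=\K_i$ for all $i$. Then $S=UD^{1/2}$ satisfies $S^*S=D$ and $S\K_{\geq i}=\K_{\geq i}$ for all $i$.
\end{proof}

\section{$C^\ast$-extremity of direct sums of pure maps}\label{section:direct sums}

Two irreducible representations are either unitarily equivalent or disjoint. So the summands in a direct sum of pure UCP maps can be grouped, first by their Stinespring representations and then by unitary equivalence. Every such direct sum therefore has the form considered in the following theorem. All index sets are countable and all multiplicity spaces are separable, because $\h$ is separable.

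\begin{theorem}[Theorem 3.7, \cite{BhKu}]\label{theorem:main}
Let $\{\pi_\alpha\}_{\alpha\in\Gamma}$ be mutually disjoint irreducible representations of $\A$. For each $\alpha$, let $\{\psi_\alpha^i\}_{i\in\Lambda_\alpha}$ be pairwise unitarily inequivalent pure UCP maps with minimal Stinespring triples $(\pi_\alpha,V_\alpha^i,\h_{\pi_\alpha})$, and let $\K_\alpha^i$ be non-zero Hilbert spaces. Suppose that $\phi\in\sha$ is unitarily equivalent to
\[
\bigoplus_{\alpha\in\Gamma}\bigoplus_{i\in\Lambda_\alpha}\psi_\alpha^i(\cdot)\otimes I_{\K_\alpha^i}.
\]
Then $\phi$ is $\cst$-extreme in $\sha$ if and only if every $\alpha\in\Gamma$ satisfies both of the following:
\begin{enumerate}
\item the subspaces $\ran(V_\alpha^i)$, $i\in\Lambda_\alpha$, form a nest, so that their inclusions order $\Lambda_\alpha$ totally;
\item the nest of subspaces $\LL_\alpha^i=\oplus_{j\leq i}\K_\alpha^j$, $i\in\Lambda_\alpha$, has countable completion in $\oplus_{i\in\Lambda_\alpha}\K_\alpha^i$.
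\end{enumerate}
\end{theorem}
\begin{proof}
Put $\G_\alpha^i=\ran(V_\alpha^i)$. The map $\psi_\alpha^i$ is unitarily equivalent to the compression of $\pi_\alpha$ to $\G_\alpha^i$, so for fixed $\alpha$ these non-zero subspaces are distinct. Thus $\Lambda_\alpha$ is partially ordered by declaring $i\leq j$ when $\G_\alpha^i\subseteq\G_\alpha^j$. Let $\M_\alpha$ be the algebra of triangular operators on $\K_\alpha=\oplus_i\K_\alpha^i$ for this order, as in \eqref{eq:M}.

When (1) holds, the subspaces $\oplus_{i\in J}\K_\alpha^i$, with $J$ an initial segment of $\Lambda_\alpha$, are distinct and form a complete nest. This nest contains every $\LL_\alpha^i$, and its member corresponding to $J$ is $\vee_{i\in J}\LL_\alpha^i$. So it is the completion in (2), and (2) says that $\Lambda_\alpha$ has only countably many initial, or equivalently final, segments. By Proposition \ref{proposition:factorization}, conditions (1) and (2) together are therefore equivalent to $\M_\alpha$ having factorization.

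We may assume that $\h=\oplus_\alpha\h_\alpha$ and $\phi=V^*\rho(\cdot)V$, where
\[
\h_\alpha=\bigoplus_{i\in\Lambda_\alpha}\G_\alpha^i\otimes\K_\alpha^i\subseteq\h_{\pi_\alpha}\otimes\K_\alpha,\qquad \rho=\bigoplus_{\alpha\in\Gamma}\pi_\alpha(\cdot)\otimes I_{\K_\alpha},
\]
and $V$ is the inclusion map. This dilation is minimal, as $[\pi_\alpha(\A)\G_\alpha^i]=\h_{\pi_\alpha}$. By Schur's lemma, $\rho(\A)'$ consists of the operators $\oplus_\alpha I\otimes T_\alpha$ with $T_\alpha\in\B(\K_\alpha)$ and $\sup_\alpha\|T_\alpha\|<\infty$.

For $g\in\h_{\pi_\alpha}$ and $k=(k_j)\in\K_\alpha$, we have $g\otimes k\in\h_\alpha$ exactly when $g\in\G_\alpha^j$ for all $j$ with $k_j\neq0$. Hence
\begin{equation}\label{eq:slices}
(\K_\alpha)_{\geq i}=\{k\in\K_\alpha;\ \G_\alpha^i\otimes k\subseteq\h_\alpha\}\quad\text{and}\quad \h_\alpha=\bigvee_{i\in\Lambda_\alpha}\G_\alpha^i\otimes(\K_\alpha)_{\geq i}.
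\end{equation}
By the first formula, $(I\otimes T)\h_\alpha\subseteq\h_\alpha$ implies $T\in\M_\alpha$; by the second, the converse holds. So for an invertible $S=\oplus_\alpha I\otimes S_\alpha$ in $\rho(\A)'$,
\begin{equation}\label{eq:invariance}
S\h=\h\quad\text{if and only if}\quad S_\alpha,S_\alpha^{-1}\in\M_\alpha\text{ for all }\alpha.
\end{equation}

$\Longrightarrow$ Let $\phi$ be $\cst$-extreme. Fix $\alpha$ and a positive invertible $D_\alpha\in\B(\K_\alpha)$, and put $D_\beta=I$ for $\beta\neq\alpha$. Apply Lemma \ref{lemma:criterion}(1) to $\oplus_\beta I\otimes D_\beta$. By \eqref{eq:invariance}, we obtain $D_\alpha=S_\alpha^*S_\alpha$ with $S_\alpha,S_\alpha^{-1}\in\M_\alpha$. Thus $\M_\alpha$ has factorization, and (1) and (2) hold.

$\Longleftarrow$ Assume (1) and (2) for all $\alpha$. Let $D=\oplus_\alpha I\otimes D_\alpha\in\rho(\A)'$ be positive, with $V^*DV\geq\varepsilon I$ for some $\varepsilon>0$. If $g\in\G_\alpha^i$ is a unit vector and $k\in(\K_\alpha)_{\geq i}$, then $g\otimes k\in\h$ by \eqref{eq:slices}, so
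\[
\langle k,D_\alpha k\rangle=\langle g\otimes k,D(g\otimes k)\rangle\geq\varepsilon\|k\|^2.
\]
By (1), the union of the subspaces $(\K_\alpha)_{\geq i}$ is dense in $\K_\alpha$. Hence $D_\alpha\geq\varepsilon I$, and we can write $D_\alpha=S_\alpha^*S_\alpha$ with $S_\alpha,S_\alpha^{-1}\in\M_\alpha$. Since $\|S_\alpha\|^2\leq\|D\|$ and $\|S_\alpha^{-1}\|^2\leq1/\varepsilon$, the operator $S=\oplus_\alpha I\otimes S_\alpha$ is an invertible element of $\rho(\A)'$. It satisfies $S^*S=D$, and $S\h=\h$ by \eqref{eq:invariance}. Lemma \ref{lemma:criterion}(2) shows that $\phi$ is $\cst$-extreme.
\end{proof}

The criterion can be stated in terms of order alone.

\begin{corollary}
The map $\phi$ of Theorem \ref{theorem:main} is $\cst$-extreme if and only if, for each $\alpha$, the family $\{\ran(V_\alpha^i)\}_{i\in\Lambda_\alpha}$ is a nest with no subfamily order isomorphic to $\Q$.
\end{corollary}
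\begin{proof}
Given (1), we saw that (2) fails exactly when $\Lambda_\alpha$ has uncountably many final segments. In that case $\Lambda_\alpha$ contains a copy of $\Q$ by Lemma \ref{lemma:order}. Conversely, the Dedekind cuts of a copy of $\Q$ in $\Lambda_\alpha$ generate uncountably many distinct final segments.
\end{proof}

\end{document}
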